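\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dz}{\frac{dz}{2\pi i z}}

\title{Basic Hypergeometric Limits of Elliptic Beta Integrals\\
from a Single Laurent Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van de Bult and Rains showed that the elliptic beta integral, with its
parameters scaled by powers of the nome $p$, has a limit as $p\to0$ whenever
the vector of exponents lies in a certain polytope, and that this limit is
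governed by the face containing the vector. We give a short proof of their
theorem, for integrals of every order and including the iterated limit
property. The integral has one global Laurent expansion, and a bound at the two
kinds of vertices of the polytope restricts the monomials that occur in it.
Each limit is then the sum of the monomials belonging to a face. The proof needs
no subdivision of the polytope, no estimates of residues and no evaluation
formulas.

\medskip
\noindent\emph{Key words:} elliptic hypergeometric functions; basic
hypergeometric functions; Laurent series

\noindent\emph{Mathematics Subject Classification:} 33D15; 32A05
\end{abstract}

\section{Introduction}

Much of the theory of basic hypergeometric functions consists of summation and
transformation formulas. Many of the classical ones, collected in \cite{GR},
are now known to descend from a few identities for elliptic hypergeometric
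functions, a subject surveyed in \cite{Spiress}. One passes from the elliptic to
the basic level by sending the nome $p$ to zero. A balancing condition forces
the other parameters to move with $p$, and different rates of motion lead to
different functions.

Following earlier work in \cite{vdBRS,limits}, van de Bult and Rains
\cite{vdBR} organized these limits by means of a polytope. They consider, for
$m\in\Z_{\ge0}$, Spiridonov's elliptic beta integral
\cite{evalform,Spirthi} in the normalization
\[
E^m(t)=\prod_{0\le r<s\le 2m+5}(t_rt_s;p,q)\,\frac{(p;p)(q;q)}{2}
\oint\frac{\prod_{r=0}^{2m+5}\Gamma(t_rz^{\pm1})}{\Gamma(z^{\pm2})}\dz,
\qquad \prod_{r=0}^{2m+5}t_r=(pq)^{m+1}.
\]
The notation and the contour are explained in Sections~\ref{secnot}
and~\ref{secbeta}. For $m=1$ their main result reads as follows.

\begin{Theorem}[{\cite[Theorem 1.1]{vdBR}}]\label{thmain}
Let $P\subset\R^8$ be the convex hull of the $56$ vectors $e_i+e_j$ and
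$(\frac12,\dots,\frac12)-e_i-e_j$, where $0\le i<j\le7$. If $\alpha\in P$, then
\[
B^1_\alpha(u)=\lim_{p\to0}E^1\big(p^{\alpha_0}u_0,\dots,p^{\alpha_7}u_7\big)
\]
exists for every $u\in\C^8$ with $\prod_ru_r=q^2$. The function $B^1_\alpha$ is
determined by the open face of $P$ containing $\alpha$, and it depends on
$\log u$ only through the projection orthogonal to that face.
\end{Theorem}

In this article we give a new proof of this theorem, of its version for every
$m\ge0$, and of the accompanying iterated limit property (Theorems
\ref{thexist}--\ref{thorth} below, which contain Theorems 5.2--5.4 of
\cite{vdBR}).

The proof in \cite{vdBR} cuts the polytope into smaller polytopes of three
types, finds their bounding inequalities, and computes the limit on every face
of every piece. For one type this means collecting an unbounded number of
residues. The required estimates are omitted there; estimates of this kind are
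carried out for multivariate integrals in the appendix of \cite{vdBRmult}. The
limits on different pieces of one face are then matched using evaluation
formulas, and the iterated limits take another residue calculation. Later
treatments of related limits \cite{vdBF4,vdBmore,vdBRmult} also go region by
region.

We avoid computing the limits. Since $E^m$ is holomorphic for $0<|p|<1$, it has
a Laurent expansion $\sum c_{k,\lambda}p^kt^\lambda$, so that
\[
E^m(p^\alpha\cdot u)=\sum c_{k,\lambda}\,u^\lambda\,p^{\,k+\lambda\cdot\alpha}.
\]
The coefficients do not depend on $\alpha$, and the exponents of $p$ are affine
functions of $\alpha$. If $E^m$ stays bounded on one family of tori in the
direction $\alpha$, Cauchy's inequality makes all these exponents nonnegative
at $\alpha$. It is therefore enough to prove such a bound at the vertices of
the polytope, where it can be read off from an integral over a circle. The limit
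is then the sum of the terms with exponent zero, and all its stated properties
are visible in that sum.

The only fact about $E^m$ that we quote in the proof is its holomorphy, due to
Rains \cite{e7trafo}. This says nothing about $p\to0$, and it is also part of
the setup in \cite{vdBR}. At one kind of vertex we break the symmetry of the
integrand. This device is from \cite[\S5]{limits}, and we use and reprove the
form given to it in \cite[Proposition 4.2]{vdBR}. Formal series in $p$ have
been used for elliptic hypergeometric functions in \cite{kernel} and in
\cite[\S2]{vdBRbi}, where they give an iterated limit property for small
perturbations of the exponents. Our use of Cauchy's inequality is the classical
argument behind the logarithmic convexity of Reinhardt domains of holomorphy
\cite[Chapter~1]{JP}, and attaching a subseries to each face is familiar from
toric geometry \cite{Fulton}. What we add is the observation that these
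standard tools reduce the whole theorem to two elementary bounds. The closed
forms found in \cite{vdBR} for the individual faces are not part of the theorem,
and we recover them only at the vertices.

The plan is as follows. Section~\ref{secnot} fixes notation, and
Section~\ref{secbeta} gives two integral representations of $E^m$. Each of
them yields one of the bounds of Section~\ref{secbounds}. In
Section~\ref{secpoly} we define the polytopes and prove the main theorems.
Section~\ref{secfun}, on which the proofs do not depend, describes the limiting
functions.

\section{Notation}\label{secnot}

We fix $m\in\Z_{\ge0}$ and $q\in\C$ with $0<|q|<1$, and we always take
$0<|p|<1$. The indices $r$ and $s$ run over $\{0,1,\dots,2m+5\}$. We write
\begin{gather*}
(x;q)=\prod_{j\ge0}(1-xq^j),\qquad
(x;p,q)=\prod_{j,k\ge0}(1-xp^jq^k),\\
\theta(x;q)=(x;q)(q/x;q),\qquad
\Gamma(x)=\frac{(pq/x;p,q)}{(x;p,q)}.
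\end{gather*}
A list of arguments, or a sign $\pm$, stands for a product; for instance
$\Gamma(xz^{\pm1})=\Gamma(xz,x/z)=\Gamma(xz)\Gamma(x/z)$. The definitions give
$\theta(qx;q)=\theta(1/x;q)=-x^{-1}\theta(x;q)$ and
\[
\Gamma(px)=\theta(x;q)\Gamma(x),\qquad
\Gamma(qx)=\theta(x;p)\Gamma(x),\qquad
\Gamma(x)\Gamma(pq/x)=1.
\]
In particular
\begin{equation}\label{eqweight}
\frac1{\Gamma(z^{\pm2})}=\frac{\Gamma(pqz^2)}{\Gamma(z^2)}
=\theta(z^2;q)\,\theta(z^{-2};p).
\end{equation}

Applying the triangle inequality to each factor, we find for $|p|\le\frac12$
that
\begin{equation}\label{eqelem}
|(x;p,q)|\le\big(-M;\tfrac12,|q|\big)\quad\text{if }|x|\le M,\qquad
|(x;p,q)|\ge\big(a;\tfrac12,|q|\big)>0\quad\text{if }|x|\le a<1.
\end{equation}
The same bounds hold for the subproducts $(x;q)$ and $(x;p)$. It follows that,
for fixed $0<a<1$,
\begin{equation}\label{eqgamma}
\Gamma(x)\ \text{is bounded on the set}\quad |p|\le\tfrac12,\quad a|p|\le|x|\le a.
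\end{equation}

For vectors we put $t^\lambda=\prod_rt_r^{\lambda_r}$ and
$p^\alpha\cdot u=(p^{\alpha_r}u_r)_r$. All real powers of $p$ are formed with
one value of $\log p$, and the limits below are uniform in this choice. The same
applies to powers of an auxiliary variable $x$.

\section{Elliptic beta integrals}\label{secbeta}

We treat $p$ as a variable on the same footing as the $t_r$.

\begin{Definition}
Let
\[
\X=\Big\{(p,t)\in\C^*\times(\C^*)^{2m+6}\ \Big|\ |p|<1,\
\prod_rt_r=(pq)^{m+1}\Big\},
\]
and let $\X_0$ be the nonempty open subset on which all $|t_r|<1$. On $\X_0$
we set
\begin{equation}\label{eqdef}
E^m(t)=\prod_{r<s}(t_rt_s;p,q)\,\frac{(p;p)(q;q)}2\oint_{|z|=1}\Delta(z)\dz,
\qquad
\Delta(z)=\frac{\prod_r\Gamma(t_rz^{\pm1})}{\Gamma(z^{\pm2})}.
\end{equation}
\end{Definition}

The balancing condition determines $t_0$. Thus $(p,t_1,\dots,t_{2m+5})$ are
global coordinates on $\X$, and they identify it with the product of annuli
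$\{0<|p|<1\}\times(\C^*)^{2m+5}$. Outside $\X_0$ the function $E^m$ is defined
by analytic continuation, which for generic parameters amounts to deforming the
contour. The prefactor in \eqref{eqdef} cancels all poles of the continued
integral.

\begin{Theorem}[Rains {\cite[\S10, Lemma 10.4]{e7trafo}}]\label{thhol}
The function \eqref{eqdef} extends to a holomorphic function $E^m$ on $\X$.
\end{Theorem}

See also \cite[\S3]{vdBR} and \cite[\S2.1]{vdBF4}, where this fact is recorded
in the present normalization. The extension is symmetric in the $t_r$, because
\eqref{eqdef} is.

The next representation allows a circular contour at some points outside
$\X_0$. Put
\[
t_r'=pt_r\quad(r\le2),\qquad t_r'=t_r\quad(r\ge3).
\]

\begin{Lemma}\label{lembreak}
Let $(p,t)\in\X$ and $R>0$ satisfy $|t_r|<R<1/|t_r'|$ for all $r$. Then
\begin{multline}\label{eqbreak}
(q/t_0t_1,q/t_0t_2,q/t_1t_2;q)\,E^m(t)\\
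=(p;p)(q;q)\prod_{r<s}(t_rt_s';p,q)\oint_{|z|=R}
\theta(z^{-2};p)\,\theta(t_0t_1t_2/z;q)\prod_r\Gamma(t_r'z,t_r/z)\dz.
\end{multline}
\end{Lemma}

\begin{proof}
The addition formula for theta functions can be written as
\[
f(z)+f(1/z)=\theta(t_0t_1,t_0t_2,t_1t_2;q),\qquad
f(z)=\frac{\theta(t_0z,t_1z,t_2z,t_0t_1t_2/z;q)}{\theta(z^2;q)}.
\]
(Indeed, the left side is invariant under $z\mapsto qz$ and $z\mapsto1/z$, so
its possible simple poles at $z^2\in q^\Z$ have zero residue. It is therefore
constant, and for generic $t_0$ its value is found at $z=1/t_0$.)

Suppose first that $(p,t)\in\X_0$ and $R=1$. By \eqref{eqweight} and
$\theta(x;q)\Gamma(x)=\Gamma(px)$, the integrand in \eqref{eqbreak} is
$\Delta(z)f(z)$. As $\Delta(z)=\Delta(1/z)$, we get
\[
\theta(t_0t_1,t_0t_2,t_1t_2;q)\cdot\frac12\oint_{|z|=1}\Delta(z)\dz
=\oint_{|z|=1}\Delta(z)f(z)\dz.
\]
Multiply by $(p;p)(q;q)\prod_{r<s}(t_rt_s';p,q)$, and apply
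$\theta(x;q)(px;p,q)=(q/x;q)(x;p,q)$ with $x=t_0t_1$, $t_0t_2$, $t_1t_2$. The
result is \eqref{eqbreak}.

In general, a suitable $R$ exists exactly on the open set $\Omega\subset\X$
where $|t_rt_s'|<1$ for all $r$ and $s$. The integrand has no poles in the
annulus $\max_r|t_r|<|z|<\min_r1/|t_r'|$, so the right side of \eqref{eqbreak}
is independent of $R$ and holomorphic on $\Omega$. The set $\Omega$ contains
$\X_0$. It is connected, since it is defined by linear inequalities in
$\log|p|,\log|t_1|,\dots,\log|t_{2m+5}|$. Hence \eqref{eqbreak} holds on
$\Omega$ by the identity theorem.
\end{proof}

\section{Bounds in two directions}\label{secbounds}

Let $\sigma=|q|^{(m+1)/(2m+6)}$, and note that $|q|<\sigma^2<1$. For
$\alpha\in\R^{2m+6}$ with $\sum_r\alpha_r=m+1$ and for $0<\epsilon\le\frac12$,
consider the torus
\[
T_\alpha(\epsilon)=\big\{(p,t)\in\X\ \big|\ |p|=\epsilon,\
|t_r|=\sigma\epsilon^{\alpha_r}\text{ for all }r\big\}.
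\]
The condition on $|t_0|$ follows from the others. So $T_\alpha(\epsilon)$ is a
product of circles in the coordinates $(p,t_1,\dots,t_{2m+5})$.

\begin{Proposition}\label{propbound}
Let $\sum_r\alpha_r=m+1$, and suppose that either
\begin{enumerate}\itemsep=0pt
\item[(a)] every $\alpha_r$ is $0$ or $1$, or
\item[(b)] two of the $\alpha_r$ are $-\frac12$ and the others are $\frac12$.
\end{enumerate}
Then $E^m$ is bounded on $T_\alpha(\epsilon)$, uniformly for
$0<\epsilon\le\frac12$.
\end{Proposition}

\begin{proof}
(a) Each $|t_r|$ is $\sigma$ or $\sigma\epsilon$, so \eqref{eqdef} applies. On
the unit circle the factors $\Gamma(t_rz^{\pm1})$ are bounded by
\eqref{eqgamma}. In view of \eqref{eqweight}, the remaining factors are shifted
factorials with bounded arguments, and these are bounded by \eqref{eqelem}.

(b) By symmetry we may take $\alpha_0=\alpha_1=-\frac12$. On the circle
$|z|=R=\epsilon^{-1/2}$ we have
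\[
\begin{array}{c|ccc}
 & r=0,1 & r=2 & r\ge3\\ \hline
|t_r/z| & \sigma & \sigma\epsilon & \sigma\epsilon\\
|t_r'z| & \sigma & \sigma\epsilon & \sigma
\end{array}
\]
All entries are less than $1$, so Lemma~\ref{lembreak} applies with this $R$.
Every gamma function in \eqref{eqbreak} is bounded by \eqref{eqgamma}.
Moreover
\[
|t_rt_s'|\le\sigma^2,\qquad |z^{-2}|=|p|,\qquad |t_0t_1t_2/z|=\sigma^3,
\]
so the other factors on the right of \eqref{eqbreak}, including the two theta
functions, are products of shifted factorials with bounded arguments. Thus the
right side is bounded. On the left, $q/t_0t_1$, $q/t_0t_2$ and $q/t_1t_2$ have
modulus at most $|q|/\sigma^2<1$. By \eqref{eqelem} the factor multiplying
$E^m(t)$ is bounded away from zero.
\end{proof}

\section{The polytopes}\label{secpoly}

\begin{Definition}
Let $e_0,\dots,e_{2m+5}$ be the standard basis of $\R^{2m+6}$. The polytope
$P^{(m)}$ is the convex hull of the vectors
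\[
v_S=\sum_{r\in S}e_r\quad(|S|=m+1),\qquad
w_{ij}=\frac12\sum_re_r-e_i-e_j\quad(i<j).
\]
Its \emph{open faces} are the relative interiors of its faces, $P^{(m)}$ itself
included. We also put $\U=\{u\in(\C^*)^{2m+6}\mid\prod_ru_r=q^{m+1}\}$.
\end{Definition}

Every $\alpha\in P^{(m)}$ has $\sum_r\alpha_r=m+1$, so
$(p,p^\alpha\cdot u)\in\X$ for $u\in\U$. We state the three main theorems first
and prove them together afterwards. For $m=1$, the first and third give
Theorem~\ref{thmain}.

\begin{Theorem}\label{thexist}
For every $\alpha\in P^{(m)}$ the limit
\[
B^m_\alpha(u)=\lim_{p\to0}E^m(p^\alpha\cdot u)
\]
exists, uniformly on compact subsets of $\U$, and is holomorphic on $\U$. If
$\alpha$ and $\beta$ lie in the same open face, then $B^m_\alpha=B^m_\beta$.
\end{Theorem}

\begin{Theorem}\label{thiter}
For $\alpha,\beta\in P^{(m)}$ and $0<\tau<1$ we have, uniformly on compact
subsets of $\U$,
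\[
\lim_{x\to0}B^m_\alpha(x^{\beta-\alpha}\cdot u)=B^m_{\tau\alpha+(1-\tau)\beta}(u).
\]
\end{Theorem}

\begin{Theorem}\label{thorth}
Let $\alpha$ lie in the open face $F$ of $P^{(m)}$, and let
$V\subset\C^{2m+6}$ be the span of the vectors $\beta-\alpha$, $\beta\in F$.
Then
\[
B^m_\alpha\big(e^{y_0}u_0,\dots,e^{y_{2m+5}}u_{2m+5}\big)=B^m_\alpha(u)
\qquad(y\in V,\ u\in\U).
\]
That is, $B^m_\alpha(u)$ is a function of the projection of $\log u$ orthogonal
to $F$.
\end{Theorem}

A holomorphic function on a product of annuli is the sum of its Laurent series,
and the series converges normally on compact sets (see, e.g.,
\cite[Chapter~1]{JP}). By Theorem~\ref{thhol} we therefore have, on all of $\X$,
\begin{equation}\label{eqlaurent}
E^m(t)=\sum_{(k,\lambda)\in L}c_{k,\lambda}\,p^kt^\lambda.
\end{equation}
Here $L$ is the set of those $(k,\lambda)\in\Z\times\Z^{2m+6}$ with
$\lambda_0=0$ for which the coefficient $c_{k,\lambda}$ is nonzero. To
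$\ell=(k,\lambda)\in L$ we attach an affine function and a monomial,
\[
\ell(\alpha)=k+\lambda\cdot\alpha,\qquad a_\ell(u)=c_{k,\lambda}u^\lambda.
\]
Then \eqref{eqlaurent} becomes
\begin{equation}\label{eqexpand}
E^m(p^\alpha\cdot u)=\sum_{\ell\in L}a_\ell(u)\,p^{\ell(\alpha)}.
\end{equation}

\begin{Lemma}\label{lempos}
Every $\ell\in L$ is nonnegative on $P^{(m)}$.
\end{Lemma}

\begin{proof}
Let $\ell=(k,\lambda)$, and let $\alpha$ be one of the $v_S$ or $w_{ij}$.
Cauchy's inequality on $T_\alpha(\epsilon)$ and Proposition~\ref{propbound} give
\[
|c_{k,\lambda}|\,\sigma^{\sum_r\lambda_r}\,\epsilon^{\ell(\alpha)}
\le\max_{T_\alpha(\epsilon)}|E^m|\le C\qquad\big(0<\epsilon\le\tfrac12\big),
\]
with $C$ independent of $\epsilon$. Since $c_{k,\lambda}\ne0$, letting
$\epsilon\to0$ shows that $\ell(\alpha)\ge0$. An affine function that is
nonnegative at these points is nonnegative on their convex hull.
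\end{proof}

\begin{proof}[Proof of Theorems \ref{thexist}--\ref{thorth}]
Let $\beta\in P^{(m)}$ and let $K\subset\U$ be compact. Normal convergence of
\eqref{eqlaurent} on the compact set
$\{(\frac12,2^{-\beta}\cdot u)\mid u\in K\}\subset\X$ means that
$\sum_{\ell\in L}2^{-\ell(\beta)}\max_K|a_\ell|<\infty$. By
Lemma~\ref{lempos} we have $|x^{\ell(\beta)}|\le2^{-\ell(\beta)}$ for
$0<|x|\le\frac12$. Dominated convergence now gives, for any subset
$L'\subset L$,
\begin{equation}\label{eqdom}
\lim_{x\to0}\sum_{\ell\in L'}a_\ell(u)\,x^{\ell(\beta)}
=\sum_{\ell\in L',\ \ell(\beta)=0}a_\ell(u),\qquad\text{uniformly on }K.
\end{equation}

Take $L'=L$ and $\beta=\alpha$. By \eqref{eqexpand}, the limit $B^m_\alpha$
exists uniformly on compact sets and equals the normally convergent, hence
holomorphic, sum
\begin{equation}\label{eqB}
B^m_\alpha(u)=\sum_{\ell\in L,\ \ell(\alpha)=0}a_\ell(u).
\end{equation}
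Let $F$ be the open face containing $\alpha$. An affine function that is
nonnegative on the relatively open set $F$ and vanishes at one of its points
vanishes on all of $F$. So the sum in \eqref{eqB} runs over the $\ell\in L$ with
$\ell|_F=0$, and it depends only on $F$. This proves Theorem~\ref{thexist}.

If $\ell=(k,\lambda)$ vanishes on $F$, then
$\lambda\cdot(\beta-\alpha)=\ell(\beta)-\ell(\alpha)=0$ for all $\beta\in F$.
Hence $\lambda\cdot y=0$ for all $y\in V$, and each term of \eqref{eqB} is
unchanged by $u_r\mapsto e^{y_r}u_r$. This proves Theorem~\ref{thorth}.

Finally, let $\beta\in P^{(m)}$ be arbitrary. For the terms of \eqref{eqB} we
have $\lambda\cdot(\beta-\alpha)=\ell(\beta)$, so by \eqref{eqdom}
\[
B^m_\alpha(x^{\beta-\alpha}\cdot u)
=\sum_{\ell(\alpha)=0}a_\ell(u)\,x^{\ell(\beta)}
\ \longrightarrow\sum_{\ell(\alpha)=\ell(\beta)=0}a_\ell(u)\qquad(x\to0).
\]
Since $\ell(\alpha)$ and $\ell(\beta)$ are nonnegative, they both vanish exactly
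when $\ell(\tau\alpha+(1-\tau)\beta)=0$. By \eqref{eqB} the last sum is
$B^m_{\tau\alpha+(1-\tau)\beta}(u)$, which proves Theorem~\ref{thiter}.
\end{proof}

\begin{Remark}
For $m=1$ one can trade Lemma~\ref{lembreak} for the $W(E_7)$ symmetry of
\cite{Spirthi,e7trafo}. This says that $E^1$ is invariant under
$t\mapsto(t_0\nu,\dots,t_3\nu,t_4/\nu,\dots,t_7/\nu)$, where
$\nu^2=pq/t_0t_1t_2t_3$. That map sends $T_{w_{01}}(\epsilon)$ into
$T_{e_2+e_3}(\epsilon)$, so case (b) of Proposition~\ref{propbound} reduces to
case (a).
\end{Remark}

\section{The limiting functions}\label{secfun}

The same two integrals identify the limits at the vertices. Let $u\in\U$ have
all $|u_r|<1$. Letting $p\to0$ in the integrand of \eqref{eqdef}, which
converges uniformly on the unit circle, we obtain
\[
B^m_{v_S}(u)=\prod_{\substack{r<s\\ r,s\notin S}}(u_ru_s;q)\,\frac{(q;q)}2
\oint_{|z|=1}(z^{\pm2};q)\,
\frac{\prod_{r\in S}(qz^{\pm1}/u_r;q)}{\prod_{r\notin S}(u_rz^{\pm1};q)}\dz.
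\]
Doing the same in \eqref{eqbreak}, after the substitution
$z\mapsto p^{-1/2}z$, gives
\begin{multline*}
(q/u_0u_2,q/u_1u_2;q)\,B^m_{w_{01}}(u)=(q,u_0u_1;q)\prod_{s\ge3}(u_0u_s,u_1u_s;q)\\
\times\oint_{|z|=1}(1-z^2)\,\theta(u_0u_1u_2/z;q)\,
\frac{(qz^{\pm1}/u_2;q)}{(u_0z^{\pm1},u_1z^{\pm1};q)}
\prod_{s\ge3}\frac{(qz/u_s;q)}{(u_sz;q)}\dz.
\end{multline*}
These are the vertex cases of \cite[Propositions 4.1 and 4.2]{vdBR}, and by
holomorphy they determine the two functions on all of $\U$.

Every other limit can be read off from these basic hypergeometric integrals. Let
$\beta\in P^{(m)}$, and let $\alpha$ be a vertex in the closure of the open face
containing $\beta$. For $\ell\in L$ the condition $\ell(\beta)=0$ implies
$\ell(\alpha)=0$. By \eqref{eqB}, the function $B^m_\beta$ is therefore obtained
from the Laurent series of $B^m_\alpha$ by keeping just the monomials
$u^\lambda$ with $\lambda\cdot(\beta-\alpha)=0$.

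\end{document}
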